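\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,textwidth=16.3cm]{geometry}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\delta_\tau}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\CG}{\mathbf C}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wc}{W^{\mathrm{cpl}}}
\newcommand{\Wi}{W^{\mathrm{in}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
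\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tri}{\mathbin{\vdots}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sym}{sym}

\title[Frame-indifferent discretization with thermal expansion]{Frame-indifferent discretization in nonlinear thermoviscoelasticity with thermal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quasi-static Kelvin--Voigt thermoviscoelasticity of second-grade materials at finite strains. The existing theory, including the frame-indifferent scheme of Badal, Friedrich, Hor\'ak, Kru\v z\'ik, and Machill, needs a stress that stays bounded as the temperature tends to infinity. We extend their scheme to stresses that grow linearly in the temperature, with bounded heat capacity and conductivity, and prove its convergence to weak solutions without defect measure. This covers thermal expansion and entropic elasticity in two and three dimensions. For rigidly clamped bodies the solutions are global in time. They balance the total energy, and positive temperatures remain positive already at the discrete level.
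\end{abstract}

\maketitle

\section{Introduction}

The slow motion of a heat-conducting Kelvin--Voigt solid with reference configuration $\Omega\subset\R^d$ is described by a deformation $y$ and a temperature $\theta\ge0$. With $F=\nabla y$ and $\CG=F^TF$, the balances of forces and of heat read
\begin{subequations}\label{system}
\begin{align}
-\diver\big(\pl_FW(F,\theta)+2F\,V\pl_t\CG-\diver\pl_GH(\nabla^2y)\big)&=f,\label{force}\\
\pl_t\Wi(F,\theta)-\diver\big(\cK(F,\theta)\nabla\theta\big)&=V\pl_t\CG:\pl_t\CG+\pl_F\Wc(F,\theta):\pl_tF.\label{heat}
\end{align}
\end{subequations}
Here $W(F,\theta)=\Wel(F)+\Wc(F,\theta)$ is the free energy, $\Wi=\Wc-\theta\pl_\theta\Wc$ is the thermal energy, $V$ is the viscosity, and $\cK$ is the conductivity. The convex potential $H$ has growth of order $p>d$.

Weak solutions of \eqref{system} were first constructed by \textsc{Mielke \& Roub\'i\v cek} \cite{MR}. Their staggered scheme was refined in \cite{BFK}, positivity of the temperature was shown in \cite{BFKM}, and inertia was added in \cite{ABFS}. The work closest to ours is that of \textsc{Badal, Friedrich, Hor\'ak, Kru\v z\'ik \& Machill} \cite{BFHKM}. They made the scheme frame indifferent and proved its convergence under additional growth and structure conditions on $\Wel$.

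All these results assume that the thermal stress $\pl_F\Wc(F,\theta)$ is \emph{bounded in $\theta$}. This excludes the classical free energy of thermoelasticity,
\begin{equation}\label{classical}
W(F,\theta)=\Wel(F)+c_V\theta\,\phi(F)+c_V\theta(1-\log\theta),\qquad c_V>0.
\end{equation}
For $\alpha>0$, the choices $\phi=-\alpha\det F$ and $\phi=-\alpha\log\det F$ describe thermal expansion, and $\phi=\alpha|F|^2$ describes the entropic elasticity of rubber. The difficulty is well known. To absorb the adiabatic power $c_V\theta\,\pl_t\phi(F)$ into the dissipation one needs $\theta\in L^2$, whereas an integrable heat source only gives $\theta\in L^s$ for $s<\frac{d+2}d$, see \cite{BG}. At small strains this has been met by a sublinear thermal stress \cite{BlG} or by a growing heat capacity \cite{R09}. For linear coupling and constant heat capacity, \textsc{Winkler} \cite{W} recently obtained generalized solutions, in which the heat equation is replaced by inequalities; see also \cite{CMT} for the inviscid case. These small-strain models have inertia and no second gradient, and our result does not apply to them. Eulerian approaches such as \cite{RT} rely on a higher-order viscosity.

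The goal of this article is to extend the convergence theorem of \cite{BFHKM} to a class of free energies containing \eqref{classical}, with no further regularization. For $H(G)=|G|^p$ and $d\in\{2,3\}$ we reach every $p>d$. For a rigidly clamped body we also remove the additional conditions of \cite{BFHKM} on $\Wel$. The precise statement is Theorem~\ref{thm:main}, and Remark~\ref{rem:open} lists what remains open.

The key observation is that the second gradient makes the coupling subcritical. For \eqref{classical}, multiplying \eqref{heat} by $e^{-\phi(F)}$ eliminates the adiabatic power, at the price of a term of size $|\nabla\theta||\nabla^2y|$. This term is of lower order because $p>d$. The scheme respects this cancellation by freezing $e^{-\phi}\Wi$ during the mechanical step. For \eqref{classical} this is the isentropic split of \textsc{Armero \& Simo} \cite{AS}, and for $\phi=0$ it is the scheme of \cite{BFHKM}.

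As in \cite{BFK,MR}, we deduce strong convergence of the strain rates from a mechanical energy balance. The chain rule used there is not available, since the stress is not known to be square integrable. We define the work of the thermal stress by an integration by parts in time. We then show that a loss of energy would be a singular measure on the time axis, and that any power-law decay of this measure on small intervals improves itself. This forces the measure to vanish.

Section~\ref{sec:model} contains the model, the scheme, and the main result, and Section~\ref{sec:prelim} collects auxiliary facts. We construct the discrete solutions in Section~\ref{sec:discrete} and pass to the limit in Section~\ref{sec:limit}.

\medskip
\textbf{Notation:} An integral without domain is taken over $\Omega$, and $\|\cdot\|_b$ is the norm of $L^b(\Omega)$. We set $p'=p/(p-1)$ and omit target spaces. The index $+$ marks nonnegative functions or positive parts. The symbols $\cdot$, $:$, and $\tri$ denote scalar products of tensors of order one, two, and three. A function is \emph{frame indifferent} if it is invariant under $F\mapsto QF$, or $G\mapsto QG$, for all $Q\in SO(d)$. For a sequence we write $\dd X_k=(X_k-X_{k-1})/\tau$. Constants $c,C>0$ never depend on $\tau$ or $k$.

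\section{The model}\label{sec:model}

Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $\Gamma_D\subset\Gamma=\pl\Omega$ be a Borel set of positive surface measure. Fix $p>d$, $q\ge\frac{pd}{p-d}$, $I=[0,T]$, and a Dirichlet datum $h\in W^{1,\infty}(I;W^{2,p}(\Omega))$. We set
\[
\cY_t=\{y\in W^{2,p}(\Omega;\R^d): y=h(t)\text{ on }\Gamma_D,\ \det\nabla y>0\text{ in }\Omega\},
\]
and write $W^{2,p}_{\Gamma_D}$ for the functions in $W^{2,p}(\Omega;\R^d)$ vanishing on $\Gamma_D$.

\subsection{The variational setting}
Below, $c_0,C_0>0$ are fixed. A bound containing $C_K$ is required for every compact $K\subset GL^+(d)$, all $F\in K$, and all $\theta>0$, with a constant depending on $K$.

\smallskip\noindent\textbf{Mechanical energy and coupling energy:} We assume:
\begin{enumerate}[leftmargin=3.5em]
\item[(W)] $\Wel\in C^1(GL^+(d))$ is nonnegative and frame indifferent, and
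$\Wel(F)\ge c_0(|F|^2+(\det F)^{-q})-C_0$.
\item[(H)] $H$ is $C^1$, convex, and frame indifferent, and $c_0|G|^p\le H(G)\le C_0(1+|G|^p)$.
\item[(C.1)] $\Wc$ is frame indifferent, continuous on $GL^+(d)\times[0,\infty)$, and $C^2$ for $\theta>0$. Moreover, $\Wc(F,0)=0$.
\item[(C.2)] $C_K^{-1}\le-\theta\pl_\theta^2\Wc\le C_K$ and $|\pl_{F\theta}\Wc|\le C_K$.
\item[(C.3)] There are a frame-indifferent $\phi\in C^2(GL^+(d))$ and $\gamma\in[\frac12,\frac12+\frac1d)$ such that
\[
A\coloneqq\pl_F\Wc-\Wi\,\pl_F\phi\qquad\text{satisfies}\qquad|A|+|\pl_F\Wi|\le C_K(1+\theta)^\gamma .
\]
\item[(C.4)] For some $1\le m<\min\{p,4\}$, all $F\in GL^+(d)$, and all $\theta\ge0$,
\[
W(F,\theta)-W(\Id,\theta)\ge c_0(\det F)^{-q}-C_0(1+\theta)(1+|F|)^m .
\]
\end{enumerate}
Condition (C.3) is an asymptotic Mie--Gr\"uneisen law: at high temperatures, the thermal stress is proportional to the thermal energy. The energy \eqref{classical} satisfies (C.1)--(C.4), with $\Wi=c_V\theta$ and $A=0$, whenever $\phi\ge-C(1+|F|)^m$. For $d\le3$ this includes the three examples above. The coupling energies of \cite{BFHKM,BFK} satisfy (C.1)--(C.4) with $\phi=0$ and $m=2$. We define
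\[
a(F)=e^{\phi(F)},\quad \cH(y)=\int H(\nabla^2y),\quad \cM(y)=\cH(y)+\int\Wel(\nabla y),\quad \cE(y,\theta)=\cM(y)+\int\Wi(\nabla y,\theta).
\]
By (H) we have $|\pl_GH(G)|\le C(1+|G|^{p-1})$ and, for some $c_H\ge0$,
\begin{equation}\label{convex}
H(\tilde G)\ge H(G)+\pl_GH(G)\tri(\tilde G-G)+c_H|\tilde G-G|^p .
\end{equation}
We assume that \emph{one} of the following conditions holds:
\begin{enumerate}[leftmargin=3.5em]
\item[(R.1)] $\pl_F^2a\ge0$ on $GL^+(d)$, as for $\phi=0$ or $\phi=\alpha|F|^2$;
\item[(R.2)] $d=2$;
\item[(R.3)] $d=3$, and $p>\frac{16}5$ or $c_H>0$. The latter holds for $H(G)=|G|^p$.
\end{enumerate}

\smallskip\noindent\textbf{Dissipation mechanism and heat conductivity:} The viscosity $V(\CG,\theta)$ is a self-adjoint map on $\R^{d\times d}_{\rm sym}$, and $\cK(F,\theta)$ is a symmetric matrix. Both are continuous up to $\theta=0$, and the eigenvalues of $V(F^TF,\theta)$ and $\cK(F,\theta)$ lie in $[C_K^{-1},C_K]$. This includes the pulled-back conductivity of \cite{BFHKM,MR}. The dissipation rate is $\xi=V\pl_t\CG:\pl_t\CG$.

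\smallskip\noindent\textbf{Data:} Body forces and tractions are collected in $\ell\in W^{1,1}(I;H^1(\Omega)^*)$. The heat flux into the body is $\kappa(\theta_\flat-\theta)$, with $\kappa\ge0$ and $\theta_\flat\in L^2(I;L^2_+(\Gamma))$. The initial data are $y^\circ\in\cY_0$ with $\cM(y^\circ)<\infty$ and $\theta^\circ\in L^1_+(\Omega)$. To reach the final time $T$, we control the work done on $\Gamma_D$ by \emph{one} of the following conditions:
\begin{enumerate}[leftmargin=3.5em]
\item[(B.1)] $\Gamma_D$ is at rest or moves rigidly: $h(t)=Q(t)h(0)+x_0(t)$ on $\Gamma_D$, with Lipschitz maps $Q\colon I\to SO(d)$ and $x_0\colon I\to\R^d$.
\item[(B.2)] We have $\phi=0$, $c_0\le V\le C_0$, and $|F^{-1}\pl_F\Wc|^2+|\pl_F\Wel F^T|+|F|^4\le C_0(1+\Wel)$. For a.e.\ $t$ there is $v\in C^1(\R^d;\R^d)$ with $\pl_th(t)=v\circ h(t)$ on $\Gamma_D$, $|v(0)|+\sup|\nabla v|\le C_0$, and
\begin{equation}\label{compose}
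\|\nabla^2(v\circ y)\|_p^p\le C_0(1+\cM(y))\qquad\text{for all }y\in\cY_t .
\end{equation}
\end{enumerate}

\smallskip\noindent\textbf{Equations of nonlinear thermoviscoelasticity:} Along a pair $(y,\theta)$ we omit the arguments $(\nabla y,\theta)$ and set $\eta=\Wi/a$ and $j=\cK\nabla\theta$. Then \eqref{heat} takes the form $a\,\pl_t\eta-\diver j=\xi+A:\pl_tF$.

\begin{definition}[Weak solutions]\label{def:weak}
Let $y\in L^\infty(I;W^{2,p}(\Omega))\cap H^1(I;H^1(\Omega))$ with $y(0)=y^\circ$, $y(t)\in\cY_t$, and $\inf\det\nabla y>0$. Let $\theta\in L^\infty(I;L^1_+(\Omega))\cap L^1(I;W^{1,p'}(\Omega))$ with $\theta^\gamma\in L^2(I\times\Omega)$. We call $(y,\theta)$ a \emph{weak solution} if, for a.e.\ $t$, the functional
\begin{equation}\label{weakmech}
\langle\cL(t),z\rangle=\int\Big(\pl_GH(\nabla^2y)\tri\nabla^2z+\big(\pl_FW+2FV\pl_t\CG\big):\nabla z\Big)-\langle\ell(t),z\rangle
\end{equation}
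vanishes on $W^{2,p}_{\Gamma_D}$, and if for all $\varphi\in C^\infty(I\times\overline\Omega)$ with $\varphi(T)=0$
\begin{equation}\label{weakheat}
\int_I\!\int\Big(j\cdot\nabla\frac\varphi a-(\xi+A:\pl_tF)\frac\varphi a-\eta\,\pl_t\varphi\Big)+\kappa\int_I\!\int_\Gamma(\theta-\theta_\flat)\frac\varphi a=\int\frac{\Wi(\nabla y^\circ,\theta^\circ)}{a(\nabla y^\circ)}\,\varphi(0).
\end{equation}
\end{definition}

All integrals converge absolutely. For $\phi=0$ these are the identities of \cite[Definition~2.1]{BFHKM}. In general, let $a_\eps(t)=\eps^{-1}\int_t^{t+\eps}a$, with $a$ continued constantly beyond $T$. By density we may test \eqref{weakheat} with $\varphi a_\eps$. Since $a_\eps/a\to1$ uniformly and weakly* in $L^\infty(I;W^{1,p}(\Omega))$, we recover the usual weak form of \eqref{heat}, in which
\[
\int_I\!\int\varphi\,\Wi\pl_F\phi:\pl_tF\qquad\text{stands for}\qquad\lim_{\eps\to0}\int_I\!\int\varphi\,\eta\,\pl_ta_\eps .
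\]
The limit exists for every weak solution, and it equals the Lebesgue integral if $\theta\in L^2(I\times\Omega)$.

\subsection{Frame-indifferent discretization in time}
Let $\tau\in(0,1]$ with $T/\tau\in\mathbb N$. Put $y_0=y^\circ$. Put $\theta_0=\theta^\circ$ if $\theta^\circ\in L^2(\Omega)$, and $\theta_0=\min\{\theta^\circ,\tau^{-1/2}\}$ otherwise. Let $h_k=h(k\tau)$, and let $\ell_k$ and $\theta_{\flat,k}$ be the means over $((k-1)\tau,k\tau)$. For the steps $(y_k,\theta_k)$ we abbreviate
\[
F_k=\nabla y_k,\quad G_k=\nabla^2y_k,\quad\CG_k=F_k^TF_k,\quad a_k=a(F_k),\quad w_k=\Wi(F_k,\theta_k),\quad\eta_k=w_k/a_k,
\]
and similarly $\phi_k$, $A_k$, $V_k$, $\cK_k$. The \emph{mechanical step} $y_k$ is any minimizer in $\cY_{k\tau}$ of
\begin{equation}\label{mechstep}
\begin{aligned}
J_k(y)={}&\cH(y)+\int W(F,\theta_{k-1})+\frac1{2\tau}\int V_{k-1}(\CG-\CG_{k-1}):(\CG-\CG_{k-1})-\langle\ell_k,y\rangle\\
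&+\int w_{k-1}\Big(e^{\phi(F)-\phi_{k-1}}-1-\big(\phi(F)-\phi_{k-1}\big)\Big).
\end{aligned}
\end{equation}
The \emph{thermal step} $\theta_k$ minimizes in $H^1_+(\Omega)$ the functional
\begin{equation}\label{thermstep}
\int\Big(\int_0^\theta\frac{\Wi(F_k,s)-w_{k-1}}\tau\di s+\frac12\nabla\theta\cdot\cK_{k-1}\nabla\theta-\fh_k\theta\Big)+\frac\kappa2\int_\Gamma(\theta-\theta_{\flat,k})^2,
\end{equation}
where
\[
\fh_k=\xi_k+B_k+\eta_{k-1}\dd a_k,\qquad\xi_k=V_{k-1}\dd\CG_k:\dd\CG_k,\qquad B_k=\tfrac12F_{k-1}^{-1}A_{k-1}:\dd\CG_k .
\]
Apart from the loads and the Dirichlet condition, both problems are invariant under independent rotations of the old and the new deformation, provided $\cK$ is frame indifferent. For $\phi=0$ the last terms of $J_k$ and $\fh_k$ vanish, and we obtain exactly the frame-indifferent scheme of \cite{BFHKM}.

\subsection{Main result}
For a sequence $(X_k)$, the functions $\overline X_\tau$ and $\underline X_\tau$ equal $X_k$ and $X_{k-1}$ on $((k-1)\tau,k\tau]$, respectively, and $\hat X_\tau$ is the piecewise affine interpolant.

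\begin{theorem}[Convergence of solutions]\label{thm:main}
Under the above assumptions there are $\tau_0,C>0$ such that the following holds for $\tau<\tau_0$ and every choice of minimizers.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item (Well-definedness) The steps $(y_k,\theta_k)$ exist for all $k\le T/\tau$, and $\cE(y_k,\theta_k)\le C$.
\item (Convergence) Every sequence $\tau\to0$ has a subsequence along which
\begin{align*}
\hat y_\tau,\overline y_\tau,\underline y_\tau&\to y\ \text{ in }L^\infty(I;W^{1,\infty}(\Omega)),&\pl_t\hat y_\tau&\to\pl_ty\ \text{ in }L^2(I;H^1(\Omega)),\\
\hat\theta_\tau,\overline\theta_\tau,\underline\theta_\tau&\to\theta\ \text{ in }L^s(I\times\Omega),&\overline\theta_\tau&\weakly\theta\ \text{ in }L^r(I;W^{1,r}(\Omega))
\end{align*}
for all $1\le s<\frac{d+2}d$ and $1\le r<\frac{d+2}{d+1}$, where $(y,\theta)$ is a weak solution.
\item (Energy balance) Along this subsequence, $\cE(y_k,\theta_k)\to E(t)$ whenever $k\tau\to t$, where
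\begin{equation}\label{total}
E(t)=\cE(y^\circ,\theta^\circ)+\int_0^t\Big(\langle\ell,\pl_ty\rangle+\langle\cL,\pl_th\rangle+\kappa\int_\Gamma(\theta_\flat-\theta)\Big).
\end{equation}
Moreover, $\cE(y(t),\theta(t))=E(t)$ for a.e.\ $t$.
\item (Positivity) If $\theta^\circ\ge\lambda$ and $\kappa\theta_\flat\ge\kappa\lambda$ for some $\lambda\in(0,1]$, then $\theta_k\ge\lambda/(1+C\lambda k\tau)$ for all $k$. Hence $\theta(t)\ge\lambda/(1+C\lambda t)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{BFHKM,BFKM}]
Even for $\phi=0$, the theorem under (B.1) needs less than \cite[Theorem~2.2]{BFHKM}. It dispenses with the additive splitting of $\Wel$, its growth of order at least $2dq/(q-2)$, and its Lipschitz bounds.

Condition (B.2) corresponds to the moving boundary data of \cite{BFHKM}, with $v=\pl_th\circ h^{-1}$. Its pointwise bounds follow from the hypotheses made there. Inequality \eqref{compose} is what the proof of \cite[Proposition~4.1]{BFHKM} needs in order to estimate the second gradient of its competitor. It holds if $h$ is affine in space, or if $\nabla^2v$ is uniformly bounded and $\Wel\ge c|F|^{2p}-C$. We could not derive it for general $h$ from the hypotheses of \cite{BFHKM}, and therefore state it explicitly.

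An exponential lower bound on the temperature was proved in \cite{BFKM} for a bounded thermal stress and $p\ge2d$. Part (iv) holds for $p>d$ and for the discrete solutions. It uses the comparison with $\dot\lambda=-C\lambda^2$ known from small-strain models \cite{FPR,RR}; see also \cite{Fr}.
\end{remark}

\begin{remark}[What remains open]\label{rem:open}
Without (B.1) or (B.2), we prove convergence only until the energy reaches an arbitrarily large prescribed level, see Proposition~\ref{prop:heat}. Conditions (R.1)--(R.3) serve only to exclude a defect in the dissipation. For nonconvex $a$ they leave out $d\ge4$, as well as $d=3$ with $p\le\frac{16}5$ and $c_H=0$. The method gives nothing for $H=0$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminary energy estimates}
Let $\cB_R$ be the set of $y$ with $\|y\|_{W^{2,p}}\le R$ and $\det\nabla y\ge1/R$. The gradients of such maps are uniformly H\"older continuous and take values in a compact subset of $GL^+(d)$. The next lemma is due to \textsc{Healey \& Kr\"omer} \cite{HK}, see \cite[Theorem~3.1]{MR}.

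\begin{lemma}[Positivity of the determinant]\label{lem:det}
For each $M$ there is $R$ such that $\det\nabla y>0$ and $\|y\|_{W^{2,p}}+\int(\det\nabla y)^{-q}\le M$ imply $y\in\cB_R$.
\end{lemma}

We also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_\infty\le C\|u\|_2^\sigma\|u\|_{W^{1,p}}^{1-\sigma},\qquad\sigma=\frac{2(p-d)}{dp+2(p-d)} .
\end{equation}
For $d=3$, the condition $p>\frac{16}5$ is equivalent to $\sigma>\frac1{25}$.

\begin{lemma}[Coupling potentials]\label{lem:cpl}
The matrix $F^{-1}A$ is symmetric. For $F,\tilde F$ in a compact subset of $GL^+(d)$ we have
\begin{gather*}
c\le\pl_\theta\Wi\le C,\qquad c\theta\le\Wi\le C\theta,\qquad|\pl_F\Wc|+|\pl_F\Wi|+|A|\le C\theta,\\
|X(F,\theta)-X(\tilde F,\theta)|\le C\theta\,|F^TF-\tilde F^T\tilde F|\qquad\text{for }X\in\{\Wc,\Wi,\theta a\}.
\end{gather*}
\end{lemma}

\begin{proof}
The symmetry follows from frame indifference. We have $\pl_\theta\Wi=-\theta\pl_\theta^2\Wc$, and (C.2) gives $|\pl_\theta\Wc|\le C(1+|\log\theta|)$. Thus $\Wi$ extends continuously by $\Wi(F,0)=0$. The first line now follows by integrating (C.2) from $\theta=0$. For the second line, frame indifference allows us to replace $F$ by $\sqrt{F^TF}$, and likewise for $\tilde F$. We integrate along the segment between these positive definite matrices and use that the matrix root is locally Lipschitz.
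\end{proof}

\subsection{Korn inequality and rigidity}

\begin{lemma}\label{lem:korn}
Let $R>0$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item There is $C$ such that $\|z\|_{H^1}\le C\|\sym((\nabla y)^T\nabla z)\|_2$ for all $y\in\cB_R$ and all $z\in H^1(\Omega)$ vanishing on $\Gamma_D$.
\item If $y^i,\tilde y^i\in\cB_R$ satisfy $\|\CG^i-\tilde\CG^i\|_2+\sup_{\Gamma_D}|y^i-\tilde y^i|\to0$, then $\|\nabla y^i-\nabla\tilde y^i\|_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem~3.3]{MR}, which builds on \cite{Neff,Pompe}. For (ii), every subsequence has a further subsequence with limits $y,\tilde y\in\cB_R$ in $C^1(\overline\Omega)$. These are orientation-preserving $C^1$ immersions with the same metric, so they differ by a proper rigid motion \cite[Theorem~1.7-1]{Ciarlet}. This motion fixes $y(\Gamma_D)$, which has positive $(d-1)$-dimensional measure because $y$ is locally bi-Lipschitz. The fixed set of any other proper rigid motion than the identity has dimension at most $d-2$. Hence $y=\tilde y$.
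\end{proof}

\section{Existence of time-discrete solutions}\label{sec:discrete}

We fix $M>\cE(y^\circ,\theta^\circ)$ and run the scheme until the energy exceeds $M$. That this never happens for large $M$ is shown at the end of Section~\ref{sec:limit}. Until then, constants may depend on $M$, the step $\tau$ is small depending on $M$, and (B.1)--(B.2) are not used.

\begin{proposition}[Mechanical step]\label{prop:mech}
There are $R$ and positive numbers $\omega_\tau$, with $\omega_\tau\to0$ as $\tau\to0$, with the following property. Let $y_{k-1}\in\cY_{(k-1)\tau}$ and $\theta_{k-1}\in L^2_+(\Omega)$ satisfy $\cE(y_{k-1},\theta_{k-1})\le M$. Then $J_k$ has a minimizer. Every minimizer $y_k$ lies in $\cB_R$ and satisfies
\begin{gather}
J_k(y_k)\le J_k(y_{k-1})+C\tau,\label{minimal}\\
\tau\int\xi_k\le C,\qquad\|F_k-F_{k-1}\|_\infty\le\omega_\tau,\qquad\|\dd y_k\|_{H^1}^2\le C+C\int\xi_k.\label{onestep}
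\end{gather}
Moreover, with $\Sigma_k=\pl_FW(F_k,\theta_{k-1})-w_{k-1}\pl_F\phi(F_k)$, the functional
\[
\langle\cL_k,z\rangle=\int\Big(\pl_GH(G_k)\tri\nabla^2z+\big(\Sigma_k+\eta_{k-1}\pl_Fa(F_k)+2F_kV_{k-1}\dd\CG_k\big):\nabla z\Big)-\langle\ell_k,z\rangle
\]
vanishes on $W^{2,p}_{\Gamma_D}$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Existence):} By (W), (H), Poincar\'e's inequality, and Lemma~\ref{lem:det}, $y_{k-1}$ lies in a fixed set $\cB_R$. Hence $\|\theta_{k-1}\|_1\le C$. The competitor $\tilde y=y_{k-1}+h_k-h_{k-1}$ belongs to $\cY_{k\tau}$, and $\|\tilde y-y_{k-1}\|_{W^{2,p}}\le C\tau$. Lemma~\ref{lem:cpl} gives
\[
J_k(\tilde y)\le J_k(y_{k-1})+C\tau\le\int W(\Id,\theta_{k-1})+C .
\]
The last term in \eqref{mechstep} is nonnegative. By (C.4), every $y\in\cY_{k\tau}$ with $J_k(y)\le J_k(\tilde y)$ therefore satisfies
\[
\|\nabla^2y\|_p^p+\int(\det F)^{-q}+\tau^{-1}\|\CG-\CG_{k-1}\|_2^2\le C+C\|F\|_\infty^m .
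\]
We have $\|F\|_\infty\le C(\|\nabla^2y\|_p+\|F\|_4)$ and $\|F\|_4^4\le C+C\|\CG-\CG_{k-1}\|_2^2$. As $m<\min\{p,4\}$, the left-hand side is bounded by $C$. By Lemma~\ref{lem:det}, all such $y$ lie in $\cB_R$ after enlarging $R$. On $\cB_R$, the term $\cH$ is weakly lower semicontinuous and the other terms of $J_k$ are weakly continuous. So a minimizer exists, and \eqref{minimal} and the first bound in \eqref{onestep} hold.

\emph{Step 2 (Increments and Euler--Lagrange equation):} The second bound in \eqref{onestep} follows from Lemma~\ref{lem:korn}(ii). Note that
\begin{equation}\label{dC}
\dd\CG_k=2\sym(F_{k-1}^T\dd F_k)+\tau(\dd F_k)^T\dd F_k=2\sym(F_k^T\dd F_k)-\tau(\dd F_k)^T\dd F_k .
\end{equation}
Applying Lemma~\ref{lem:korn}(i) to $\dd y_k-\dd h_k$, we get $\|\dd y_k\|_{H^1}\le C(1+\|\dd\CG_k\|_2+\omega_\tau\|\dd F_k\|_2)$. This gives the third bound. Since $\det F_k\ge1/R$, we may vary $y_k$ in every direction of $W^{2,p}_{\Gamma_D}$, which yields the last claim.
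\end{proof}

\begin{proposition}[Thermal step]\label{prop:therm}
In the setting of Proposition~\ref{prop:mech}, the functional \eqref{thermstep} has a unique minimizer $\theta_k$, and $\|\theta_k\|_1\le C$. With $j_k=\cK_{k-1}\nabla\theta_k$, we have for all $\zeta\in H^1(\Omega)$
\begin{equation}\label{EL}
\int\big(a_k\,\dd\eta_k\,\zeta+j_k\cdot\nabla\zeta\big)=\langle\mu_k,\zeta\rangle\coloneqq\int(\xi_k+B_k)\zeta+\kappa\int_\Gamma(\theta_{\flat,k}-\theta_k)\zeta .
\end{equation}
If $\theta_{k-1}\ge\lambda$ and $\kappa\theta_\flat\ge\kappa\lambda$ for some $\lambda\in[0,1]$, then $\theta_k\ge\lambda/(1+C\tau\lambda)$.
\end{proposition}

\begin{proof}
Extend $\Wi(F,s)=s$ to $s<0$. As $\fh_k\in L^2(\Omega)$, the functional is strictly convex and coercive on $H^1(\Omega)$. Its minimizer $\theta_k$ on this space satisfies \eqref{EL}, because $\dd w_k-\eta_{k-1}\dd a_k=a_k\dd\eta_k$.

Let $\lambda$ be as stated and put $D=|\CG_k-\CG_{k-1}|\le C\omega_\tau$. Lemma~\ref{lem:cpl} and Young's inequality give
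\begin{align*}
w_{k-1}+\tau\fh_k&\ge w_{k-1}(1-CD)+c\tau^{-1}D^2\ge\Wi(F_k,\lambda)-C\lambda D+c\tau^{-1}D^2\\
&\ge\Wi(F_k,\lambda)-C\tau\lambda^2\ge\Wi(F_k,\lambda'),
\end{align*}
where $\lambda'=\lambda/(1+C'\tau\lambda)$ for a suitable $C'$. Testing with $(\lambda'-\theta_k)_+$, we find
\[
\int\big(\Wi(F_k,\lambda')-\Wi(F_k,\theta_k)\big)(\lambda'-\theta_k)_+\le0 .
\]
Hence $\theta_k\ge\lambda'$. The case $\lambda=0$ shows $\theta_k\in H^1_+(\Omega)$. Finally, $\zeta=1$ gives $\int w_k\le C\int w_{k-1}+\tau\int\xi_k+\tau\kappa\int_\Gamma\theta_{\flat,k}\le C$.
\end{proof}

Let $N$ be the first index with $\cE(y_N,\theta_N)>M$, and let $N=T/\tau$ if there is none. Both propositions apply for $1\le k\le N$, and sums without limits run over this range. We put $u_k=1+\eta_k$.

\begin{theorem}[Mechanical and thermal bounds]\label{thm:bounds}
For every small $\eps>0$ there are $\rho\in(0,1)$ and $C$ such that $Y_k=1+\int u_k^{-1-\eps}|\nabla\eta_k|^2$ satisfies
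\begin{gather}
\big\|u_k^\eps(|\nabla\theta_k|+|\nabla\eta_k|)\big\|_{p'}+\int u_k|G_k|^2+\int u_k^{2\gamma}+\int_\Gamma\theta_k\le CY_k^\rho,\label{sub}\\
\sum\tau\Big(\int\xi_k+\|\dd y_k\|_{H^1}^2+Y_k\Big)\le C.\label{apriori}
\end{gather}
Moreover, for $b,s\in[1,\infty)$ with $\frac2s+\frac db>d$ and for $1\le r<\frac{d+2}{d+1}$,
\begin{equation}\label{mixed}
\sum\tau\|u_k\|_b^s+\sum\tau\|\nabla\theta_k\|_r^r\le C.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1 (Interpolation):} By the chain rule and Lemma~\ref{lem:cpl}, we have $\nabla\eta_k=a_k^{-1}\pl_\theta\Wi\,\nabla\theta_k+O(\eta_k|G_k|)$. This function is in $L^2(\Omega)$, since $H^1(\Omega)\subset L^{2p/(p-2)}(\Omega)$. Consequently,
\begin{equation}\label{flux}
|\nabla\theta_k|\le C|\nabla\eta_k|+C\eta_k|G_k|,\qquad j_k\cdot\nabla\eta_k\ge c|\nabla\eta_k|^2-C\eta_k^2|G_k|^2 .
\end{equation}
Let $2^*=\frac{2d}{d-2}$, or any large number if $d=2$. Sobolev's inequality for $u_k^{(1-\eps)/2}$ gives $\|u_k\|_{(1-\eps)2^*/2}\le CY_k^{1/(1-\eps)}$. Interpolating with $\|u_k\|_1\le C$, we obtain
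\begin{equation}\label{interp}
\|u_k\|_b\le CY_k^{\alpha}\qquad\text{if }\ \tfrac d2\big(1-\tfrac1b\big)<\alpha\le1,
\end{equation}
provided $\eps$ is small depending on $b$ and $\alpha$. For $b=\frac p{p-2}$ the threshold is $\frac dp<1$. Using a slightly larger $b$, we see that $U_k=\|u_k^{1+3\eps}\|_{p/(p-2)}$ is bounded by $CY_k^{\alpha}$ with some $\alpha<1$. H\"older's inequality and $\|G_k\|_p\le C$ give
\[
\|u_k^\eps\nabla\eta_k\|_{p'}\le Y_k^{1/2}U_k^{1/2},\qquad\|u_k^{1+\eps}G_k\|_{p'}+\int u_k|G_k|^2\le CU_k .
\]
This bounds the first two terms in \eqref{sub}. The third is bounded by \eqref{interp} with $b=2\gamma$, because $\frac d2(2\gamma-1)<1$. The fourth is bounded by the trace inequality in $W^{1,1}(\Omega)$.

\emph{Step 2 (Dissipation):} The function $\Psi(\eta)=\eta+(1+\eta)^{1-\eps}/(1-\eps)$ is concave, so $\Psi'(\eta_k)\dd\eta_k\le\dd\Psi(\eta_k)$. We test \eqref{EL} with $\zeta=\Psi'(\eta_k)/a_k$, which combines the weight of \textsc{Boccardo \& Gallou\"et} \cite{BG} with the integrating factor. We have $c\le\zeta\le C$ and, by \eqref{flux},
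\[
-j_k\cdot\nabla\zeta\ge c\,u_k^{-1-\eps}|\nabla\eta_k|^2-Cu_k|G_k|^2-C|j_k||G_k| .
\]
By (C.3), $|B_k|\le Cu_{k-1}^\gamma\xi_k^{1/2}$. With \eqref{sub} and Young's inequality we arrive at
\[
c\Big(\int\xi_k+Y_k\Big)\le\int\dd\Psi(\eta_k)+CY_k^\rho+C\int u_{k-1}^{2\gamma}.
\]
We multiply by $\tau$ and sum. The first term on the right contributes at most $\int\Psi(\eta_N)\le C$. The last term is at most $CY_{k-1}^\rho$ for $k\ge2$, and $\tau\int u_0^{2\gamma}\le\tau\|u_0\|_2^2\le C$. Since $\rho<1$, the terms $Y_k^\rho$ can be absorbed. Together with \eqref{onestep} this proves \eqref{apriori}.

\emph{Step 3 (Integrability):} The first bound in \eqref{mixed} follows from \eqref{interp} with $\alpha=1/s$. By \eqref{flux} and \eqref{sub}, $\int u_k^{-1-\eps}|\nabla\theta_k|^2\le CY_k$. Hence $\int|\nabla\theta_k|^r\le CY_k+\int u_k^{(1+\eps)r/(2-r)}$. The last exponent is below $\frac{d+2}d$ for small $\eps$, so the first bound applies.
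\end{proof}

We now fix $\eps$ and set
\[
\fg_k=Y_k^\rho+\|u_{k-1}^\gamma\|_2\|\dd y_k\|_{H^1}+\int_\Gamma\theta_{\flat,k}.
\]
Since $2\gamma<\frac{d+2}d\le2$, Theorem~\ref{thm:bounds} shows that, for some $s>1$,
\begin{equation}\label{g}
\sum\tau\fg_k^s\le C,\qquad\|j_k\|_{p'}\le C\fg_k,\qquad|\langle\mu_k,\zeta\rangle|\le C\|\zeta\|_\infty\Big(\int\xi_k+\fg_k\Big).
\end{equation}
From \eqref{GN} and \eqref{apriori} we also get
\begin{equation}\label{holder}
\|F_n-F_l\|_\infty\le C(n\tau-l\tau)^{\sigma/2}\qquad\text{for }0\le l\le n\le N.
\end{equation}

\begin{lemma}[High temperatures and thermal work]\label{lem:work}
Let $0\le l\le n\le N$ and $L>0$. Then, with $C$ independent of $L$,
\begin{equation}\label{level}
\int(\eta_n-2L)_+\le\int(\eta_l-L)_++C\sum_{k=l+1}^n\tau\Big(\int\xi_k+\fg_k\Big).
\end{equation}
The work $P_n=\sum_{k=1}^n\int\eta_{k-1}(a_k-a_{k-1})$ satisfies
\begin{equation}\label{abel}
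P_n-P_l=\int\eta_l(a_n-a_l)+\sum_{k=l+1}^n\tau\Big(\Big\langle\mu_k,\frac{a_n}{a_k}-1\Big\rangle-\int j_k\cdot\nabla\frac{a_n}{a_k}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a concave $\psi_L\in C^2([0,\infty))$ with $\psi_L(\eta)=\eta$ on $[0,L]$, $\psi_L'=0$ on $[2L,\infty)$, and $|\psi_L''|\le2/L$. The function $\eta-\psi_L(\eta)$ is convex and lies between $(\eta-2L)_+$ and $(\eta-L)_+$. We test \eqref{EL} with $\zeta=(1-\psi_L'(\eta_k))/a_k$. By \eqref{flux} and $|\psi_L''(\eta)|\eta^2\le4\eta$, we have $-j_k\cdot\nabla\zeta\le C\eta_k|G_k|^2+C|j_k||G_k|$. Now \eqref{sub} and \eqref{g} give \eqref{level}.

Summation by parts yields $P_n-P_l=\int\eta_l(a_n-a_l)+\sum_{k=l+1}^n\tau\int\dd\eta_k\,(a_n-a_k)$. Thus \eqref{abel} follows from \eqref{EL} with $\zeta=a_n/a_k-1$.
\end{proof}

\section{Convergence of time-discrete solutions}\label{sec:limit}

We take a sequence $\tau\to0$ and pass to subsequences without relabeling. We may assume that $N\tau\to S\in[0,T]$. For $t>N\tau$, the interpolants of $y$ are continued by $y_N$, and those of temperatures, fluxes, stresses, and sources by zero. Accordingly, the limits of the latter vanish for $t>S$. Indices $l\le n\le N$ may depend on $\tau$.

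\begin{lemma}[Compactness]\label{lem:compact}
There is a pair $(y,\theta)$ which has on $[0,S]$ the regularity, initial value, and boundary values required in Definition~\ref{def:weak}, such that:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item The convergences of Theorem~\ref{thm:main}{\rm(ii)} hold, that of $\pl_t\hat y_\tau$ in the weak sense. Also $\overline\eta_\tau,\underline\eta_\tau\to\eta$ in $L^2(I;L^1(\Omega))$ and $\overline j_\tau\weakly j$ in $L^1(I;L^{p'}(\Omega))$.
\item There is $P\in C([0,S])$ such that $n\tau\to s$ implies $P_n\to P(s)$ and $y_n\weakly y(s)$ in $W^{2,p}(\Omega)$.
\item $\overline\fg_\tau\weakly\fg_*$ in $L^1(I)$, and $(\int\overline\xi_\tau+\overline\fg_\tau)\di t$ converges weakly* to a finite measure $\Lambda$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims on $y$ follow from $y_k\in\cB_R$, \eqref{apriori}, \eqref{holder}, and the Arzel\`a--Ascoli theorem. Testing \eqref{EL} with $\varphi/a_k$ and using \eqref{g}, we see that $\overline\eta_\tau$ has bounded variation in time with values in $W^{1,p}(\Omega)^*$, uniformly in $\tau$. By \eqref{sub} it is bounded in $L^1(I;W^{1,1}(\Omega))$. The Aubin--Lions--Simon theorem \cite[Theorem~5]{Simon} gives convergence in $L^1(I\times\Omega)$, and hence in $L^2(I;L^1(\Omega))$. The shifted function $\underline\eta_\tau$ has the same limit.

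Inverting $\Wi(F,\cdot)$, we obtain a.e.\ convergence of the temperatures. Their remaining convergences follow from \eqref{mixed} and $\tau\|u_0\|_2^2\le C$. The gradients $\nabla\overline\theta_\tau$ are bounded in $L^{1/\rho}(I;L^{p'}(\Omega))$, and $\underline\cK_\tau$ converges boundedly a.e. This identifies the limit of $\overline j_\tau$. By \eqref{abel}, \eqref{g}, and \eqref{holder}, we have $|P_n-P_l|\le C(n\tau-l\tau)^c$, which gives $P$. Part (iii) follows from \eqref{apriori} and \eqref{g}.
\end{proof}

Both factors in $j_k\cdot\nabla a_k$ converge only weakly. We handle this product by an argument in the spirit of the div--curl lemma \cite{Murat}.

\begin{lemma}[Products with the heat flux]\label{lem:divcurl}
Let $\zeta_0,\dots,\zeta_N$ satisfy $\max_k\|\zeta_k\|_{W^{1,p}}+\sum\tau\|\dd\zeta_k\|_2^2\le C$. Suppose that $\overline\zeta_\tau$, continued by $\zeta_N$, converges uniformly to $\zeta$. If $l\tau\to t$ and $n\tau\to s$, then
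\[
\sum_{k=l+1}^n\tau\int j_k\cdot\nabla\zeta_k\to\int_t^s\!\int j\cdot\nabla\zeta .
\]
\end{lemma}

\begin{proof}
The limit $\zeta$ lies in $L^\infty(I;W^{1,p}(\Omega))\cap H^1(I;L^2(\Omega))$ and is continuous by \eqref{GN}. For its means over the time steps, the claim follows from $\overline j_\tau\weakly j$. Subtracting these means, and $\zeta(0)$ for $k=0$, we may assume $\zeta=0$.

Let $\psi_L$ be as in the proof of Lemma~\ref{lem:work}. By concavity, $e_k=\dd\psi_L(\eta_k)-\psi_L'(\eta_k)\dd\eta_k$ is nonnegative. By \eqref{flux}, $\int|\psi_L''(\eta_k)||j_k||\nabla\eta_k|\le C_LY_k$. Testing \eqref{EL} with $\psi_L'(\eta_k)/a_k$ therefore gives $\sum\tau\int e_k\le C_L$. Testing next with $\psi_L'(\eta_k)\zeta_k$ and summing by parts, we get
\[
\sum_{k=l+1}^n\tau\int\psi_L'(\eta_k)\,j_k\cdot\nabla\zeta_k=\sum_{k=l+1}^n\tau\int\psi_L(\eta_{k-1})\,\dd(a_k\zeta_k)+O\big(C_L\max_k\|\zeta_k\|_\infty\big).
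\]
The right-hand side tends to zero. Indeed, $\psi_L(\underline\eta_\tau)$ converges strongly in $L^2(I\times\Omega)$, and the difference quotients of $a_k\zeta_k$ converge weakly to zero there. The remaining part, with the factor $1-\psi_L'(\eta_k)$, is at most $CL^{-\eps}$ by \eqref{sub}. We conclude by letting $L\to\infty$.
\end{proof}

\begin{proposition}[Convergence of the mechanical equation]\label{prop:mecheq}
We have $\overline\Sigma_\tau\to\Sigma\coloneqq\pl_F\Wel+A$ in $L^2((0,S)\times\Omega)$ and $\overline\cL_\tau\weakly\cL$ in $L^2(0,S;W^{2,p}(\Omega)^*)$. There is a set $I_*\subset(0,S)$ of full measure such that, for $t\in I_*$,
\[
\cL(t)=0\ \text{ on }W^{2,p}_{\Gamma_D},\qquad\cH(\overline y_\tau(t))\to\cH(y(t)),\qquad\overline\eta_\tau(t)\to\eta(t)\ \text{ in }L^1(\Omega).
\]
\end{proposition}

\begin{proof}
For small $\tau$, the segment between $F_{k-1}$ and $F_k$ stays in a fixed compact subset of $GL^+(d)$. For $F$ on this segment, (C.3) gives
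\begin{equation}\label{Sigma}
|\pl_FW(F,\theta_{k-1})-w_{k-1}\pl_F\phi(F)|\le Cu_{k-1}^\gamma .
\end{equation}
Since $2\gamma<\frac{d+2}d$, Vitali's theorem yields the first claim. The viscous stresses converge weakly in $L^2$, and the stresses $\eta_{k-1}\pl_Fa(F_k)$ converge in $L^2(0,S;L^1(\Omega))$. Note that $\Sigma+\eta\,\pl_Fa=\pl_FW$.

The hyperstress is treated by Minty's trick, as in \cite{MR}. We apply $\overline\cL_\tau(t)$ to $\overline y_\tau(t)-\overline h_\tau(t)-y(t)+h(t)$, which tends to zero uniformly together with its gradient. This gives
\[
\int_0^S\!\int\pl_GH(\nabla^2\overline y_\tau)\tri(\nabla^2\overline y_\tau-\nabla^2y)\to0 .
\]
By monotonicity, $\pl_GH(\nabla^2\overline y_\tau)\weakly\pl_GH(\nabla^2y)$, and so $\overline\cL_\tau\weakly\cL$. By convexity, $\limsup\int_0^S\cH(\overline y_\tau)\le\int_0^S\cH(y)$. Together with lower semicontinuity at each time, this gives $\cH(\overline y_\tau)\to\cH(y)$ in $L^1(0,S)$. A subsequence converges a.e.
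\end{proof}

We turn to the energy balance. Let $\mathbf y=(y,h)$, which is an $H^1$ curve in $H^1(\Omega)\times W^{2,p}(\Omega)$. We define a square integrable curve $\cF$ in the dual space, and a function $\cG$ on $[0,S]$, by
\begin{align*}
\langle\cF(t),(z,\tilde z)\rangle&=\int\big(\Sigma+2FV\pl_t\CG\big)(t):\nabla z-\langle\ell(t),z\rangle-\langle\cL(t),\tilde z\rangle,\\
\cG(t)&=\cH(y(t))+P(t)+\int_0^t\langle\cF,\pl_t\mathbf y\rangle .
\end{align*}
The function $\cG$ is lower semicontinuous, and we want to show that it is constant.

Under (R.1), we call every step \emph{regular}. Otherwise $d\le3$, and we call step $k$ regular if $\|\eta_{k-1}\|_2\le\omega_\tau^{-1/2}$. By \eqref{mixed} with $b=2$ and $s=1$, the total length of the irregular steps tends to zero. Put $\vartheta_k=1$ for regular steps and $\vartheta_k=\frac12$ for the others, and let $Z_k=(\vartheta_kV_{k-1})^{1/2}\dd\CG_k$. By \eqref{dC}, we have $\overline Z_\tau\weakly Z\coloneqq V^{1/2}\pl_t\CG$ in $L^2(I\times\Omega)$.

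\begin{lemma}[Upper energy estimate]\label{lem:upper}
Let $t\in I_*\cup\{0\}$, $l=\lceil t/\tau\rceil$, and $n\tau\to s\in[t,S]$. Then
\[
0\le\limsup_{\tau\to0}\Big(\cH(y_n)-\cH(y(s))+\int_{l\tau}^{n\tau}\|\overline Z_\tau-Z\|_2^2\Big)\le\cG(t)-\cG(s).
\]
\end{lemma}

\begin{proof}
Let $\pi_k=\int\Sigma_k:\dd F_k-\langle\ell_k,\dd y_k\rangle-\langle\cL_k,\dd h_k\rangle$, so that $|\pi_k|\le C\fg_k$. In a regular step we use $\langle\cL_k,\dd y_k-\dd h_k\rangle=0$, the convexity of $H$, \eqref{dC}, and Taylor's formula for $a$. This gives
\[
\dd\big(\cH(y_k)+P_k\big)+\int\xi_k+\pi_k\le C\omega_\tau\|\dd F_k\|_2^2+C\omega_\tau^{1/2}\|\dd F_k\|_2 .
\]
The last term bounds the Taylor remainder $C\tau\int\eta_{k-1}|\dd F_k|^2$. Under (R.1) that remainder has the favorable sign and is dropped. In an irregular step we use \eqref{minimal} and \eqref{Sigma} instead, and get
\[
\dd\big(\cH(y_k)+P_k\big)+\frac12\int\xi_k+\pi_k\le C\fg_k .
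\]
By \eqref{g}, the sum of $\tau\fg_k$ over the irregular steps tends to zero. Hence
\[
\cH(y_n)+P_n+\sum_{k=l+1}^n\tau\big(\|Z_k\|_2^2+\pi_k\big)\le\cH(y_l)+P_l+o(1).
\]
We have $\pl_t\hat h_\tau\to\pl_th$ in $L^2(I;W^{2,p}(\Omega))$, so each term of $\pi_k$ pairs a weakly convergent factor with a strongly convergent one. Thus the sum of $\tau\pi_k$ tends to $\int_t^s(\langle\cF,\pl_t\mathbf y\rangle-\|Z\|_2^2)$. Expanding $\|\overline Z_\tau-Z\|_2^2$ gives the upper bound. The lower bound holds by lower semicontinuity of $\cH$.
\end{proof}

\begin{lemma}[Lower energy estimate]\label{lem:lower}
Let $t\in I_*$ and $s\in(t,S]$ with $s-t$ small, and put $\Delta=F(s)-F(t)$. Then
\begin{equation}\label{lower}
\begin{aligned}
\cG(t)-\cG(s)+c_H\|\nabla\Delta\|_p^p\le{}&\int_t^s\langle\cF(t)-\cF(t'),\pl_t\mathbf y(t')\rangle\di t'+\int_t^s\!\int j(t')\cdot\nabla\frac{a(s)}{a(t')}\di t'\\
&+C(s-t)^{\sigma/2}\Lambda([t,s])+C_*\int\eta(t)|\Delta|^2,
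\end{aligned}
\end{equation}
where $C_*=0$ under {\rm(R.1)}.
\end{lemma}

\begin{proof}
We use \eqref{convex} and the fact that $\cL(t)$ takes the same value on $y(s)-y(t)$ and on $h(s)-h(t)$. This gives
\[
\cH(y(s))-\cH(y(t))\ge c_H\|\nabla\Delta\|_p^p-\langle\cF(t),\mathbf y(s)-\mathbf y(t)\rangle-\int\eta(t)\,\pl_Fa(F(t)):\Delta .
\]
Passing to the limit in \eqref{abel} by means of \eqref{g}, \eqref{holder}, and Lemma~\ref{lem:divcurl}, we obtain
\[
P(s)-P(t)\ge\int\eta(t)\big(a(s)-a(t)\big)-\int_t^s\!\int j(t')\cdot\nabla\frac{a(s)}{a(t')}\di t'-C(s-t)^{\sigma/2}\Lambda([t,s]).
\]
As $\|\Delta\|_\infty$ is small, Taylor's formula gives $a(s)-a(t)-\pl_Fa(F(t)):\Delta\ge-C_*|\Delta|^2$. Adding the two inequalities proves the claim.
\end{proof}

\begin{proposition}[Mechanical energy balance]\label{prop:balance}
The function $\cG$ is constant on $[0,S]$.
\end{proposition}

\begin{proof}
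We may assume $S>0$. By Lemma~\ref{lem:upper}, $\cG$ is nonincreasing on $I_*$. So its distributional derivative is $-\nu$ for a finite measure $\nu\ge0$ on $(0,S)$.

If $d=3$, let $\eps_0=\frac14(\sigma-\frac1{25})$ for $p>\frac{16}5$ and $\eps_0=\frac\sigma4$ otherwise. For $d\ne3$ let $\eps_0=1$. We fix $\fg\in L^1(0,S)$ with
\[
\fg\ge1+\fg_*+4\|Z\|_2^2+\|\cF\|^2+\|\pl_t\mathbf y\|^2+\|j\|_{p'} .
\]
By \eqref{mixed}, we may also require $\fg\ge\|\eta\|_2^{2/(1+\sigma)}$ if $d=2$, and $\fg\ge\|\eta\|_{3-\eps_0}$ if $d=3$. Since $\overline\xi_\tau\le4|\overline Z_\tau-Z|^2+4|Z|^2$, Lemma~\ref{lem:upper} yields
\begin{equation}\label{Lambda}
\Lambda\le4\nu+\fg\di t\qquad\text{on }(0,S).
\end{equation}

\emph{Step 1 ($\nu$ is singular):} Let $t\in I_*$ be a Lebesgue point of $\fg$, of $j$ with values in $L^{p'}(\Omega)$, and of $\cF$ in the quadratic mean. Suppose also that $\Lambda$ has a finite density at $t$. Almost every $t$ has these properties. We claim that each term on the right of \eqref{lower} is $o(s-t)$ as $s\downarrow t$.

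This is clear for the first and third terms. In the second term we may replace $j(t')$ by $j(t)$, and $\nabla(a(s)/a(t'))\weakly0$ in $L^p(\Omega)$ as $s,t'\to t$. The fourth term occurs only for $d\le3$, where $\eta(t)\in L^2(\Omega)$. It is at most $C\|\eta(t)\|_2\|\Delta\|_2\|\Delta\|_\infty$, with $\|\Delta\|_2=O(s-t)$ and $\|\Delta\|_\infty\to0$. Hence the density of $\nu$ vanishes a.e.

\emph{Step 2 (Reduction to a decay estimate):} Suppose that $\nu\ne0$. By differentiation of measures, there is $t_0\in(0,S)$ such that, with $I_r=(t_0-r,t_0+r)$ and $\nu_r=\nu(I_r)$,
\begin{equation}\label{sing}
2r\le\int_{I_r}\fg=o(\nu_r)\qquad\text{as }r\to0 .
\end{equation}
For small $r$, choose $s\in I_*\cap(t_0+r,t_0+2r)$, and choose $t\in I_*\cap(t_0-2r,t_0-r)$ with $r\fg(t)\le\int_{I_{2r}}\fg$. The first two terms on the right of \eqref{lower} are then at most $C\int_{I_{2r}}\fg$. With \eqref{Lambda} and \eqref{sing} we get
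\begin{equation}\label{iter}
\nu_r+c_H\|\nabla\Delta\|_p^p\le o(\nu_{2r})+C_*\int\eta(t)|\Delta|^2,\qquad\|\Delta\|_2^2\le4r\int_{I_{2r}}\fg .
\end{equation}
In Step 3 we show: if $\nu_r=O(r^\beta)$ for some $\beta\in[0,1]$, then
\begin{equation}\label{claim}
C_*\int\eta(t)|\Delta|^2\le c_H\|\nabla\Delta\|_p^p+o(\nu_{2r})+O(r^{\beta+\eps_0}).
\end{equation}
It follows that $\nu_r\le\frac18\nu_{2r}+Cr^{\beta+\eps_0}$ for small $r$. Since $\beta+\eps_0\le2$, iteration gives $\nu_r=O(r^{\beta+\eps_0})$. Starting from $\beta=0$, we reach an exponent larger than $1$ after finitely many rounds. This contradicts \eqref{sing}, and so $\nu=0$.

\emph{Step 3 (Proof of \eqref{claim}):} Under (R.1) there is nothing to prove. If $d=2$, we use $\|\Delta\|_\infty\le Cr^{\sigma/2}$ and find
\[
\int\eta(t)|\Delta|^2\le\fg(t)^{\frac{1+\sigma}2}\|\Delta\|_2\|\Delta\|_\infty\le C\Big(\int_{I_{2r}}\fg\Big)^{1+\frac\sigma2}=o(\nu_{2r}).
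\]
Let $d=3$. By \eqref{sing} and \eqref{iter}, $\|\Delta\|_2^2\le Cr^{1+\beta}$. With $L=r^{\eps_0-1}$ and $\fm=\int(\eta(t)-2L)_+$, this gives
\begin{equation}\label{split}
\int\eta(t)|\Delta|^2\le Cr^{\beta+\eps_0}+\fm\|\Delta\|_\infty^2 .
\end{equation}
To estimate $\fm$ we go back over a longer time. Put $\alpha=\min\{1,\frac2{3-2\beta}\}\ge\frac23$ and $\tilde r=2r^\alpha\ge2r$. Choose $\tilde t\in I_*\cap(t_0-2\tilde r,t_0-\tilde r)$ with $\fg(\tilde t)\le C\tilde r^{\beta-1}$, and note that $\tilde t<t$. We pass to the limit in \eqref{level} and use \eqref{Lambda}. With $b=3-\eps_0$, we obtain
\[
\fm\le L^{1-b}\|\eta(\tilde t)\|_b^b+C\Lambda(I_{2\tilde r})\le Cr^{2-3\eps_0+3\alpha(\beta-1)}+Cr^{\alpha\beta}\le Cr^{\alpha\beta-3\eps_0},
\]
where the last step uses $\alpha(3-2\beta)\le2$.

Suppose first that $p>\frac{16}5$. We have $\beta(1-\alpha)\le\frac{1+\beta}{25}$. Indeed, $\alpha=1$ for $\beta\ge\frac12$, and for $\beta\le\frac12$
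\[
\frac{1+\beta}{25}-\beta(1-\alpha)=\frac{3(1-4\beta)^2}{25(3-2\beta)}\ge0 .
\]
Thus \eqref{GN} gives $\fm\|\Delta\|_\infty^2\le Cr^{\alpha\beta-3\eps_0+(1+\beta)\sigma}\le Cr^{\beta+\eps_0}$.

Suppose now that $p\le\frac{16}5$, so that $c_H>0$. Then $p/(2-2\sigma)<2$, and $\fm\|\Delta\|_2^{2\sigma}$ is bounded. By \eqref{GN} and Young's inequality,
\[
C_*\fm\|\Delta\|_\infty^2\le c_H\|\nabla\Delta\|_p^p+C\big(\fm\|\Delta\|_2^{2\sigma}\big)^2+C\|\Delta\|_2^2 .
\]
The middle term is at most $Cr^{2\alpha\beta-6\eps_0+2\sigma}\le Cr^{\beta+\eps_0}$. In both cases, \eqref{split} gives \eqref{claim}.

\emph{Step 4 (All times):} As $\nu=0$, the function $\cG$ equals a constant $\cG_*$ on $I_*$. Lower semicontinuity gives $\cG(0)\le\cG_*$. For $s\in(0,S]$, choose points $t\uparrow s$ in $I_*$ with $(s-t)\fg(t)\to0$. The right-hand side of \eqref{lower} then tends to zero, since $\int\eta(t)|\Delta|^2\le C\|\Delta\|_\infty^2$. Hence $\cG_*\le\cG(s)$. Finally, $\cG(s)\le\cG(0)$ by Lemma~\ref{lem:upper}.
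\end{proof}

\begin{lemma}[Strong convergence of the strain rates]\label{lem:strong}
We have $\pl_t\hat y_\tau\to\pl_ty$ in $L^2(I;H^1(\Omega))$ and $\overline\xi_\tau\to\xi$ in $L^1(I\times\Omega)$. Moreover, $\cH(y_n)\to\cH(y(s))$ whenever $n\tau\to s$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:upper} with $t=0$ and use Proposition~\ref{prop:balance}. This gives the last claim and, for $n=N$, the convergence $\overline Z_\tau\to Z$ in $L^2(I\times\Omega)$. The factors $(\vartheta_kV_{k-1})^{-1/2}$ are bounded and converge in measure. Hence the interpolants of $\dd\CG_k$ converge to $\pl_t\CG$ in $L^2(I\times\Omega)$, and $\overline\xi_\tau\to\xi$ in $L^1(I\times\Omega)$. By \eqref{dC}, also $\sym(F^T\nabla\pl_t(\hat y_\tau-y))\to0$ in $L^2(I\times\Omega)$. We conclude by Lemma~\ref{lem:korn}(i), applied to $\pl_t(\hat y_\tau-\hat h_\tau-y+h)$, with $\hat h_\tau$ frozen after time $N\tau$ and $h$ frozen after time $S$.
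\end{proof}

\begin{proposition}[Convergence of the heat-transfer equation]\label{prop:heat}
We have $S>0$, and $(y,\theta)$ is a weak solution on $[0,S]$. The statements of Theorem~\ref{thm:main}{\rm(iii)} hold on $[0,S]$. Moreover, $S=T$ or $E(S)\ge M$.
\end{proposition}

\begin{proof}
The choice $\zeta=1$ in \eqref{EL} gives $\int w_n=\int w_0+P_n+\sum_{k=1}^n\tau\langle\mu_k,1\rangle$. By Lemma~\ref{lem:strong} and the symmetry of $F^{-1}A$, we have $\overline\xi_\tau+\overline B_\tau\to\xi+A:\pl_tF$ in $L^1(I\times\Omega)$. The traces of $\overline\theta_\tau$ converge weakly in $L^1(I\times\Gamma)$. So, for $n\tau\to s$,
\[
\int w_n\to\int\Wi(\nabla y^\circ,\theta^\circ)+P(s)+\int_0^s\Big(\int(\xi+A:\pl_tF)+\kappa\int_\Gamma(\theta_\flat-\theta)\Big).
\]
By the chain rule for $\Wel$, the identity $\cG(s)=\cG(0)$ reads
\begin{equation}\label{mechbal}
\cM(y(s))+P(s)+\int_0^s\!\int(\xi+A:\pl_tF)=\cM(y^\circ)+\int_0^s\big(\langle\ell,\pl_ty\rangle+\langle\cL,\pl_th\rangle\big).
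\end{equation}
Since $\cM(y_n)\to\cM(y(s))$, we obtain $\cE(y_n,\theta_n)\to E(s)$. For $s\in I_*$ this limit equals $\cE(y(s),\theta(s))$. If $S<T$, the definition of $N$ gives $E(S)\ge M>E(0)$. In particular, $S>0$.

Let $\varphi$ be smooth and vanish for all times near and after $S$. We test \eqref{EL} with $\zeta_k=\varphi(k\tau)/a_k$ and sum by parts in time. The flux term converges by Lemma~\ref{lem:divcurl}, and the other terms by the convergences above. This gives \eqref{weakheat}. A cut-off in time extends it to all $\varphi$ with $\varphi(S)=0$. The mechanical equation holds by Proposition~\ref{prop:mecheq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $E\le M_*$ on $[0,S]$, with $M_*$ independent of $M$. In this argument no constant depends on $M$. By (W) and Poincar\'e's inequality, $\|y\|_{H^1}^2\le C(1+\cM(y))\le C(1+E)$. Integration by parts in time gives
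\begin{equation}\label{load}
\int_0^s\langle\ell,\pl_ty\rangle\le C+\frac12\cM(y(s))+C\int_0^s\|\pl_t\ell\|\,\big(1+\cM(y)\big).
\end{equation}
Moreover, $\langle\cL,\pl_th\rangle=\langle\cL,z\rangle$ for every $z\in W^{2,p}(\Omega)$ with $z=\pl_th$ on $\Gamma_D$.

Under (B.1) we take $z=\dot QQ^T(y-x_0)+\dot x_0$. The matrix $\dot QQ^T$ is skew-symmetric. By frame indifference, the integral in \eqref{weakmech} vanishes, and so $\langle\cL,z\rangle=-\langle\ell,z\rangle\le C(1+E)$. Now \eqref{total}, \eqref{load}, and Gronwall's lemma bound $E$.

Under (B.2) we take $z=v\circ y$, which is the infinitesimal form of the competitor in \cite{BFHKM}. The bounds in (B.2) and Young's inequality give
\[
|\langle\cL,z\rangle|+\int|A:\pl_tF|\le\frac12\int\xi+C\big(1+\cM(y)\big).
\]
Here $P=0$. Thus \eqref{mechbal}, \eqref{load}, and Gronwall's lemma bound $\cM(y)$ and $\int_0^S\!\int\xi$. Then \eqref{total} bounds $E$.

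Now choose $M=M_*+1$. Suppose that $\cE(y_N,\theta_N)>M$ along some sequence $\tau\to0$, for some choice of minimizers. Proposition~\ref{prop:heat} would give $E(S)\ge M$, which is impossible. Hence there is $\tau_0$ such that, for $\tau<\tau_0$, we always have $N=T/\tau$ and $\cE(y_k,\theta_k)\le M$. This proves (i) and shows that $S=T$. Parts (ii) and (iii) follow from Lemma~\ref{lem:compact}, Lemma~\ref{lem:strong}, and Proposition~\ref{prop:heat}. Part (iv) follows by induction from Proposition~\ref{prop:therm}, since the reciprocal of the lower bound grows by at most $C\tau$ in each step.
\end{proof}

\end{document}
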